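\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\uR}{\underline{R}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{The Waring rank of ternary forms is NP-hard.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}{\textbf{Abstract.}}
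Sylvester's algorithm computes the Waring rank of a complex binary form in polynomial time. We prove that the same problem for forms in three variables is NP-hard. The real rank, the border rank and the cactus rank of ternary forms are NP-hard as well, and in degree $d$ all four ranks are NP-hard to approximate within an additive error $d^{1-\gamma}$ for any fixed $\gamma>0$. In particular, membership in the secant varieties of Veronese surfaces is NP-hard. The forms we use lie in the span of an arrangement of lines, and we estimate their ranks through subsheaves of a rank 2 bundle on the arrangement.
\end{flushleft}

\section{Introduction.}
The Waring rank of a form of degree $d$ is the least number of $d$-th powers of linear forms of which it is a linear combination. For complex binary forms it is found by an algorithm going back to Sylvester (see \cite{cs}), which runs in polynomial time (see \cite{bfpt}). Extending this algorithm to more variables is a classical problem. The known extensions use catalecticants \cite{ik}, Hankel operators \cite{bcmt} or vector bundles \cite{lo,oo}, and for ternary forms also liaison \cite{ac}. They either need hypotheses on the form or its rank, or have no polynomial bound on the running time. In the other direction, H\aa stad \cite{has} proved that tensor rank is NP-hard. Hillar and Lim \cite{hl} conjectured the same for Waring rank, and Shitov \cite{shi} proved it for cubics. In his theorem the number of variables grows. As far as we know, the complexity was not determined for any fixed number of variables greater than two.

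We consider four ranks of a ternary form $F$. Let $R(F)$ be its Waring rank over $\bc$ and, if $F$ is real, let $R_{\br}(F)$ be its Waring rank over $\br$. The border rank $\uR(F)$ is the least $r$ such that $F$ is a limit of forms of rank at most $r$, that is, such that $F$ lies on the $r$-th secant variety of the Veronese surface. The cactus rank $\crk(F)$ is the least length of a finite subscheme of the Veronese surface whose span contains $F$. We write $\rk$ for any one of these four. As an input, a form is the full list of its rational coefficients, written in binary.

In this paper we show that three variables already suffice for hardness. A \emph{signing} $\sigma$ on $a$ vertices is a choice of $\sigma_{ij}=\pm1$ for $1\leq i<j\leq a$. Its \emph{frustration index} is
\[\varphi(\sigma):=\min_{\e\in\{\pm1\}^a}\#\{i<j\mid\e_i\e_j\neq\sigma_{ij}\}.\]
We attach to $\sigma$ an explicit form whose ranks measure $\varphi(\sigma)$.

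\begin{thm}[\textbf{Theorem \ref{bounds}}]
From a signing $\sigma$ on $a\geq3$ vertices one can compute, in time polynomial in $a$, a ternary form $F_\sigma$ of degree $2a^2+a-1$ with rational coefficients such that
\[a^3+a+\varphi(\sigma)-2a^{3/2}\ \leq\ \rk(F_\sigma)\ \leq\ a^3+a+\varphi(\sigma)\]
for each of the four ranks.
\end{thm}

The index $\varphi(\sigma)$ can be of order $a^2$, and the error term is small enough to give our main result.

\begin{thm}[\textbf{Theorem \ref{hard}}]\label{Inhard}
For each of the four ranks, it is NP-hard to decide whether $\rk(F)\leq r$, given a rational ternary form $F$ and an integer $r$. For every fixed $0<\gamma<1$ it is NP-hard to compute $\rk(F)$ within an additive error $(\deg F)^{1-\gamma}$. The same holds in any fixed number $N\geq3$ of variables.
\end{thm}

So if $\mathrm{P}\neq\mathrm{NP}$, the complex Waring rank of forms in $N$ variables can be computed in polynomial time exactly when $N\leq2$.

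The standard equations of secant varieties are minors of flattenings, i.e. of matrices depending linearly on $F$. The catalecticants and the Young flattenings of \cite{lo} are examples. Theorem \ref{Inhard} limits this method on $\p^2$, even when the flattening may be chosen to suit the form.

\begin{coro}[\textbf{Corollary \ref{flat}}]
If $\mathrm{NP}\neq\mathrm{coNP}$, then flattenings of polynomial bit size do not suffice to certify the border ranks of rational ternary forms.
\end{coro}

\begin{rem}
We use four ideas from earlier work. The link between secant varieties of a curve and subbundles of rank 2 bundles is in Lange--Narasimhan \cite{ln}. Border rank is handled by the border apolarity of Buczy\'nska and Buczy\'nski \cite{bb}. We study subsheaves on a plane curve by projecting to a line and keeping the other coordinate as an operator, as in Le Potier \cite{lp} and Yuan \cite[Sections 2 and 3]{yuan}. The passage from an arbitrary graph to a complete one by blowing up and pseudorandom padding is the method of Ailon and Alon \cite{aa}. We prove the versions that we need.
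\end{rem}

The paper has five more sections. Section 2 replaces the ranks by a condition on ideals. In Section 3 we define $F_\sigma$ and prove the upper bound. Section 4 describes the forms apolar to $F_\sigma$, and Section 5 gives the lower bound. Theorem \ref{Inhard} and its corollary are proved in Section 6. Appendix A contains the proof of an interpolation lemma used in Section 3.

\section{Ranks and apolar ideals.}
Let $S=\bc[x,y,z]$. We set $z=1$ and identify $S_k$ with the polynomials in $x,y$ of degree at most $k$. Multiplication by $z$ then becomes the inclusion $S_k\subset S_{k+1}$. For a homogeneous ideal $I$ put $h_I(k):=\dim S_k/I_k$.

We identify a linear functional $F$ on $S_d$ with the ternary form
\[\sum_{i+j+l=d}\frac{d!}{i!\,j!\,l!}\,F(x^iy^jz^l)\,X^iY^jZ^l.\]
The evaluation $\ev_p$ at a point $p=(x_0,y_0)$ corresponds to $(x_0X+y_0Y+Z)^d$. The form $F$ lies in the span of a finite scheme $Y\subset\p^2$ if and only if $I(Y)_d\subset\ker F$. For $k\leq d$ define
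\[F^{\perp}_k:=\{g\in S_k\mid F(gh)=0\text{ for all }h\in S_{d-k}\}.\]

\begin{defn}
A homogeneous ideal $I\subset S$ is an \emph{$r$-witness} for $F$ if $I_d\subset\ker F$ and $h_I(0)\leq h_I(1)\leq\dots\leq h_I(d)\leq r$.
\end{defn}
A witness satisfies $I_k\subset F_k^{\perp}$ for all $k\leq d$.

\begin{lemma}\label{wit}
If $\rk(F)\leq r$ for one of the four ranks, then $F$ has an $r$-witness.
\end{lemma}
\begin{proof}
Since $\uR\leq R\leq R_{\br}$, it is enough to treat $\crk$ and $\uR$. The Hilbert function of a finite scheme is nondecreasing and bounded by its length. This settles $\crk$.

Let $F=\lim F_\nu$, with $F_\nu$ in the span of a set $Y_\nu$ of $r$ points. After moving the points slightly, we may assume that $I(Y_\nu)_k$ has codimension $\min(r,\dim S_k)$ for all $k\leq d$. Grassmannians are compact, so along a subsequence each $I(Y_\nu)_k$ with $k\leq d$ converges to a subspace $I_k$ of the same codimension. In the limit $S_1I_k\subset I_{k+1}$ for $k<d$, and $I_d\subset\ker F$. The ideal generated by the $I_k$ is an $r$-witness.
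\end{proof}

We will use the following special case of Macaulay's bound (see \cite{bh} Theorem 4.2.10). For a homogeneous ideal $J$ and $k\geq1$,
\begin{equation}\label{mac}
h_J(k)\leq k\quad\Longrightarrow\quad h_J(k+1)\leq h_J(k).
\end{equation}

\section{The form attached to a signing.}
In Sections 3, 4 and 5 we fix a signing $\sigma$ on $a\geq3$ vertices. Put
\[s:=a^2+1,\qquad d:=2s+a-3=2a^2+a-1.\]
Let $\pi$ be the least prime greater than $a$, and put $\lambda_{ij}:=\pi^{ij}$. These integers have $O(a^2\log a)$ digits.

For $1\leq i\leq a$ let $L_i$ be the line with equation $\ell_i:=y-ix+i^2=0$. We parametrize it by $t\mapsto(i+t,it)$. The restriction of $g\in S_k$ to $L_i$ is
\[g_i(t):=g(i+t,it),\]
and every polynomial in $t$ of degree at most $k$ arises in this way. The restriction of $\ell_j$ to $L_i$ is $(i-j)(t-j)$. So $L_i$ meets $L_j$ at the node $p_{ij}=(i+j,ij)$, which has parameter $j$ on $L_i$ and parameter $i$ on $L_j$, and no third line passes through it.

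Let $f:=\ell_1\cdots\ell_a$. The restriction of $f/\ell_i$ to $L_i$ is
\[N_i(t):=\prod_{j\neq i}(i-j)(t-j).\]
For $j\neq i$ we put
\begin{equation}\label{nu}
\nu_{ij}:=N_i'(j)=(i-j)\prod_{l\neq i,j}(i-l)(j-l),\qquad\text{so that }\nu_{ji}=-\nu_{ij}\neq0.
\end{equation}

\begin{lemma}\label{interp}
One can compute, in time polynomial in $a$, polynomials $P_i^+,P_i^-\in\bq[t]$ of degree $s$, for $1\leq i\leq a$, such that each product $P_i^+P_i^-$ has $2s$ distinct real roots, and such that for all $i<j$
\begin{equation}\label{values}
P_i^+(j)=P_i^-(j)=1,\qquad P_j^+(i)=\lambda_{ij},\qquad P_j^-(i)=\sigma_{ij}\lambda_{ij}^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The construction is given in Appendix A.
\end{proof}

By (\ref{values}) the polynomials $P_i^{\pm}$ are prime to $N_i$. So $N_iP_i^+P_i^-$ has $d+2$ simple real roots. For $g\in S_d$ define
\[\Phi_i^{\pm}(g):=\sum_{P_i^{\pm}(\tau)=0}\Res_{t=\tau}\frac{g_i\,dt}{N_iP_i^+P_i^-}.\]
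Each $\Phi_i^\pm$ is a real linear combination of the evaluations at $s$ real points of $L_i$.

\begin{defn}
$F_\sigma:=\sum_{i=1}^a(\Phi_i^+-\Phi_i^-)$.
\end{defn}

If $g$ is a monomial, then $\Phi_i^{\pm}(g)$ is the trace of the element $g_i/(N_iP_i^{\mp}(P_i^{\pm})')$ of the algebra $\bq[t]/(P_i^{\pm})$. Therefore $F_\sigma$ has rational coefficients, and linear algebra over $\bq$ computes them in time polynomial in $a$.

\begin{prop}\label{upper}
$R_{\br}(F_\sigma)\leq as+\varphi(\sigma)$.
\end{prop}
\begin{proof}
Since $\deg g_i\leq d$, the differential $g_i\,dt/(N_iP_i^+P_i^-)$ has no pole at infinity. The residue theorem gives $\Phi_i^++\Phi_i^-+\Psi_i=0$, where
\[\Psi_i:=\sum_{j\neq i}\frac{\ev_{p_{ij}}}{\nu_{ij}P_i^+(j)P_i^-(j)}.\]
So for either sign $\e_i$ we have $\Phi_i^+-\Phi_i^-=2\e_i\Phi_i^{\e_i}+\e_i\Psi_i$. We sum over $i$ and use (\ref{nu}) and (\ref{values}). For every $\e\in\{\pm1\}^a$ this gives
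\[F_\sigma=\sum_{i=1}^a2\e_i\Phi_i^{\e_i}+\sum_{i<j}\frac{\e_i-\sigma_{ij}\e_j}{\nu_{ij}}\,\ev_{p_{ij}}.\]
The first sum involves $as$ real points. The node $p_{ij}$ occurs in the second sum only if $\e_i\e_j\neq\sigma_{ij}$. Now choose $\e$ attaining $\varphi(\sigma)$.
\end{proof}

\section{The forms apolar to $F_\sigma$.}
Let $g\in S_k$ with $k\leq2s-1$. Since $P_i^+$ and $P_i^-$ are coprime of degree $s$, there is a unique expression
\begin{equation}\label{uv}
g_i=u_iP_i^++v_iP_i^-,\qquad\deg u_i,\ \deg v_i\leq s-1.
\end{equation}
We view $w_i:=(u_i,v_i)$ as a column vector and put $w(g):=(w_1,\dots,w_a)$. The map $w$ is linear, and $w(g)=0$ if and only if $f$ divides $g$. For $i<j$ define
\[G_{ij}:=\begin{pmatrix}\lambda_{ij}&0\\0&\lambda_{ij}^{-1}\end{pmatrix}\text{ if }\sigma_{ij}=1,\qquad
G_{ij}:=\begin{pmatrix}0&-\lambda_{ij}^{-1}\\\lambda_{ij}&0\end{pmatrix}\text{ if }\sigma_{ij}=-1.\]

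\begin{prop}\label{perp}
Let $-1\leq m\leq s-1$ and $g\in(F_\sigma)^{\perp}_{s+m}$. Then
\begin{enumerate}
\item $\deg u_i\leq m$ and $\deg v_i\leq m$ for all $i$; in particular $w(g)=0$ if $m=-1$;
\item $w_i(j)=G_{ij}\,w_j(i)$ for all $i<j$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that $v_i\neq0$ has degree $e>m$. Take
\[h:=(f/\ell_i)\,(x-i)^{s-1-e}.\]
Its degree is $a+s-2-e\leq d-(s+m)$, so $F_\sigma(gh)=0$. On the other hand, $h$ vanishes on every line except $L_i$, and $h_i=N_it^{s-1-e}$. In particular $\Psi_i(gh)=0$, and
\[F_\sigma(gh)=2\Phi_i^+(gh)=2\sum_{P_i^+(\tau)=0}\Res_{t=\tau}\frac{v_i\,t^{s-1-e}\,dt}{P_i^+}.\]
The numerator has degree exactly $s-1$. So the sum is the quotient of the leading coefficients of $v_i$ and $P_i^+$, which is not zero. This contradiction shows that $\deg v_i\leq m$. Then $u_iP_i^+=g_i-v_iP_i^-$ has degree at most $s+m$, and $\deg u_i\leq m$.

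(2) Let $h\in S_{d-s-m}$. By (\ref{uv}), $\Phi_i^+(gh)$ is the sum of the residues of $v_ih_i\,dt/(N_iP_i^+)$ at the roots of $P_i^+$. By (1) the numerator has degree at most $d-s=\deg(N_iP_i^+)-2$. So $\Phi_i^+(gh)$ is minus the sum of the residues at the roots of $N_i$. The same argument applies to $\Phi_i^-(gh)$ and $u_ih_i\,dt/(N_iP_i^-)$. We get
\[0=F_\sigma(gh)=\sum_{i}\sum_{j\neq i}\frac{\kappa_{ij}}{\nu_{ij}}\,h(p_{ij}),\qquad
\kappa_{ij}:=\frac{u_i(j)}{P_i^-(j)}-\frac{v_i(j)}{P_i^+(j)}.\]
Fix $i<j$. Since $d-s-m\geq a-2$, we may take $h=f/(\ell_i\ell_j)$, which vanishes at every node except $p_{ij}$. By (\ref{nu}) this gives $\kappa_{ij}=\kappa_{ji}$. We also have $g_i(j)=g_j(i)$. By (\ref{values}) these two equations read
\begin{align*}
u_i(j)-v_i(j)&=\sigma_{ij}\lambda_{ij}\,u_j(i)-\lambda_{ij}^{-1}v_j(i),\\
u_i(j)+v_i(j)&=\lambda_{ij}\,u_j(i)+\sigma_{ij}\lambda_{ij}^{-1}v_j(i).
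\end{align*}
Their sum and their difference give (2).
\end{proof}

\begin{rem}
The matrices $G_{ij}$ glue the trivial rank 2 bundles on the lines to a bundle $E$ on the curve $\{f=0\}$. Proposition \ref{perp} says that $w(g)$ is a section of $E(m)$. The decomposition in Proposition \ref{upper} corresponds to choosing one of the two coordinate subbundles on each line. In the next section we show that no other subsheaf of the same multiplicity does much better.
\end{rem}

\section{The lower bound.}
Throughout this section $I$ is an $(as+b)$-witness for $F_\sigma$, where $b\leq\binom a2$ is an integer. Put
\[\delta:=b+\binom a2\leq a^2-a,\qquad U_m:=w(I_{s+m})\quad(-1\leq m\leq s-1).\]
Proposition \ref{perp} applies to all elements of $U_m$. In particular $U_{-1}=0$.

\begin{lemma}\label{dims}
We have $\delta\geq0$, and for $0\leq m\leq s-1$
\[\dim U_m\geq a(m+1)-\delta,\qquad\dim U_m-\dim U_{m-1}\leq a.\]
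\end{lemma}
\begin{proof}
Let $I':=I+(f)$ and $J:=(I:f)$. Then
\begin{equation}\label{colon}
h_I(k)=h_{I'}(k)+h_J(k-a).
\end{equation}
For $k\geq a$ we have $h_{(f)}(k)=a(k+1)-\binom a2$. Since $U_m\simeq I'_{s+m}/(f)_{s+m}$, we get
\begin{equation}\label{dimU}
\dim U_m=a(s+m+1)-\binom a2-h_{I'}(s+m).
\end{equation}
The first inequality follows from $h_{I'}(s+m)\leq h_I(s+m)\leq as+b$.

Taking $m=-1$ in (\ref{dimU}) gives $h_{I'}(s-1)=as-\binom a2$. So by (\ref{colon})
\[0\leq h_J(s-1-a)\leq\delta\leq a^2-a=s-1-a.\]
By (\ref{mac}) and induction, $h_J$ is nonincreasing from degree $s-1-a$ on. As $h_I$ is nondecreasing up to degree $d$, (\ref{colon}) shows that $h_{I'}(k)$ is nondecreasing for $s-1\leq k\leq d$. The second inequality now follows from (\ref{dimU}).
\end{proof}

Let $K:=\bc(x)$. We make $\bigoplus_{i=1}^a\bc(t)^2$ a $K$-vector space by letting $x$ act on the $i$-th summand as $t+i$. Let $y$ act on that summand as $it$. Then $y$ is a $K$-linear operator. Its eigenspaces are the $a$ summands, with the distinct eigenvalues $ix-i^2$. Since $I$ is an ideal and (\ref{uv}) is unique, we have
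\begin{equation}\label{module}
U_{m-1}+xU_{m-1}+yU_{m-1}\subset U_m\qquad(0\leq m\leq s-1).
\end{equation}

\begin{lemma}\label{span}
There are $\bc(t)$-subspaces $V_i\subset\bc(t)^2$ with $\sum_i\dim V_i=a$ such that, for all $\delta\leq m\leq s-1$, the $K$-span $KU_m$ of $U_m$ equals $\bigoplus_iV_i$.
\end{lemma}
\begin{proof}
Consider the $K$-linear map
\[U_{m-1}\otimes_{\bc}K\longrightarrow U_m\otimes_{\bc}K,\qquad w\otimes1\longmapsto(xw)\otimes1-w\otimes x.\]
Its matrix is $M_1-xM_0$, where $M_0$ and $M_1$ are complex matrices and $M_0$ is injective. So some maximal minor is nonzero and the map is injective. Its image lies in the kernel of the surjection $U_m\otimes_{\bc}K\to KU_m$. By Lemma \ref{dims},
\[\dim_KKU_m\leq\dim U_m-\dim U_{m-1}\leq a\qquad(0\leq m\leq s-1).\]

If $\dim_KKU_m=\rho$, then the projection to some $\rho$ of the $2a$ coordinates is injective on $KU_m$. The coordinates of elements of $U_m$ are polynomials of degree at most $m$, so $\dim U_m\leq\rho(m+1)$. But Lemma \ref{dims} gives $\dim U_\delta>(a-1)(\delta+1)$. Therefore $\dim_KKU_\delta=a$, and $KU_m=KU_\delta$ for $\delta\leq m\leq s-1$.

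Since $\delta+1\leq s-1$, (\ref{module}) shows that $KU_\delta$ is stable under $y$. It is therefore the direct sum of its intersections with the eigenspaces of $y$.
\end{proof}

If $\dim V_i=1$, choose a generator $(A_i,B_i)$ with $A_i,B_i\in\bc[t]$ coprime. Put $e_i:=\max(\deg A_i,\deg B_i)$, and let $V_i(j)\subset\bc^2$ be the line spanned by $(A_i(j),B_i(j))$. The polynomial vectors in $V_i$ are the polynomial multiples of $(A_i,B_i)$. Some element of $U_\delta$ has a nonzero $i$-th component, so $e_i\leq\delta$. If $\dim V_i$ is $0$ or $2$, put $e_i:=0$ and let $V_i(j)$ be $0$ or $\bc^2$ respectively. For $i<j$ define
\[c_{ij}:=\dim\big(V_i(j)+G_{ij}V_j(i)\big).\]

\begin{lemma}\label{count}
$b\geq\sum_ie_i+\sum_{i<j}(c_{ij}-1)$.
\end{lemma}
\begin{proof}
Take $m=s-1=a^2$. Let $H_i$ be the space of polynomial vectors in $V_i$ of degree at most $m$. It has dimension $(m+1)\dim V_i-e_i$. Since $m-e_i\geq a$, the evaluation map $H_i\to\bigoplus_{j\neq i}V_i(j)$ is surjective by Lagrange interpolation. So the map
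\[\bigoplus_iH_i\longrightarrow\bigoplus_{i<j}\big(V_i(j)+G_{ij}V_j(i)\big),\qquad(w_i)\longmapsto\big(w_i(j)-G_{ij}w_j(i)\big)\]
is surjective too. Its kernel contains $U_m$, by Proposition \ref{perp} and Lemma \ref{span}. With Lemma \ref{dims} we obtain
\[a(m+1)-\delta\leq\dim U_m\leq a(m+1)-\sum_ie_i-\sum_{i<j}c_{ij}.\]
This is the assertion, because $\delta=b+\binom a2$.
\end{proof}

A line with $e_i>0$ might agree with its neighbours at many nodes. The choice $\lambda_{ij}=\pi^{ij}$ is made to limit this, and the next lemma is where it is used.

\begin{lemma}\label{key}
$\sum_ie_i+\sum_{i<j}(c_{ij}-1)\geq\varphi(\sigma)-2a^{3/2}$.
\end{lemma}
\begin{proof}
We divide $\{1,\dots,a\}$ into four sets. Let $W_0$ and $W_2$ be the sets of $i$ with $\dim V_i=0$ and $\dim V_i=2$. Since $\sum_i\dim V_i=a$, they have the same size $k$. Let $T$ be the set of $i$ such that $V_i$ is spanned by $(1,0)$ or by $(0,1)$, and put $\e_i=1$ in the first case and $\e_i=-1$ in the second. Let $D$ be the set of the remaining $i$. For these, $\dim V_i=1$ and $A_iB_i\neq0$. There are three kinds of pairs $i<j$.

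\emph{Pairs inside $T$.} By the shape of $G_{ij}$, the number $c_{ij}-1$ is $0$ if $\e_i\e_j=\sigma_{ij}$ and is $1$ otherwise. Let $\varphi_T$ be the number of pairs of the second type.

\emph{Pairs meeting $W_0\cup W_2$.} An index in $T\cup D$ has $c_{ij}-1=1$ with each index in $W_2$, and $c_{ij}-1=0$ with each index in $W_0$. The pairs inside $W_0\cup W_2$ contribute
\[\binom k2+k^2-\binom k2\ \geq\ \frac12\binom{2k}2.\]
So the sum of $c_{ij}-1$ over the pairs meeting $W_0\cup W_2$ is at least half their number.

\emph{Pairs inside $T\cup D$ which meet $D$.} Let $\mathcal P$ be the set of these pairs. For them $c_{ij}$ is $1$ or $2$. Call a pair \emph{matched} if $c_{ij}=1$, and let $\mu$ be the number of matched pairs in $\mathcal P$. We claim that
\begin{equation}\label{matched}
\mu\leq2\sum_ie_i+4a^{3/2}.
\end{equation}

Extend the $\pi$-adic valuation of $\bq$ to a valuation $\val:\bc\to\br\cup\{\infty\}$, with $\val(\pi)=1$. For a nonzero $A\in\bc[t]$ let $\val(A)$ be the least valuation of a coefficient. Divide $A$ by such a coefficient and reduce to the residue field. The result is a nonzero polynomial, and $1,\dots,a$ have distinct residues because $\pi>a$. So $\val(A(j))=\val(A)$ for all but at most $\deg A$ of the integers $j\in\{1,\dots,a\}$.

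For $i\in D$ say that $j$ is \emph{exceptional for $i$} if $\val(A_i(j))\neq\val(A_i)$ or $\val(B_i(j))\neq\val(B_i)$. At most $2e_i$ indices are exceptional for $i$. Discard all pairs in which one index is exceptional for the other. This removes at most $2\sum_ie_i$ pairs.

Suppose that a matched pair consists of $i\in D$ and $j\in T$, in either order. The gluing matrices preserve the union of the two coordinate axes, so $A_i(j)B_i(j)=0$, and the pair has been discarded. Thus each remaining matched pair $i<j$ lies in $D$. For such a pair, $V_i(j)=G_{ij}V_j(i)$ says that
\[\frac{A_i(j)}{B_i(j)}=\sigma_{ij}\left(\lambda_{ij}^2\,\frac{A_j(i)}{B_j(i)}\right)^{\sigma_{ij}}.\]
Put $\theta_i:=\val(A_i)-\val(B_i)$. Taking valuations, we get
\begin{equation}\label{theta}
\sigma_{ij}\theta_i-\theta_j=2ij.
\end{equation}

Fix a sign, and let $Q\subset\{1,\dots,a\}^2$ be the set of remaining matched pairs $(i,j)$, $i<j$, for which $\sigma_{ij}$ has that sign. The set $Q$ contains no rectangle $\{i,i'\}\times\{j,j'\}$ with $i\neq i'$ and $j\neq j'$, because the alternating sum of the four equations (\ref{theta}) would give $(i-i')(j-j')=0$. We now count as in \cite{kst}. If $Q$ has $q_i$ elements in row $i$, then $\sum_i\binom{q_i}2\leq\binom a2$. By the Cauchy--Schwarz inequality $|Q|^2/a-|Q|\leq a(a-1)$, and so $|Q|\leq a^{3/2}+a/2\leq2a^{3/2}$. There are two signs, and (\ref{matched}) follows.

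From (\ref{matched}) and $\mu\leq|\mathcal P|$ we obtain
\[\sum_ie_i+\sum_{\mathcal P}(c_{ij}-1)\ \geq\ \Big(\frac\mu2-2a^{3/2}\Big)+(|\mathcal P|-\mu)\ \geq\ \frac{|\mathcal P|}2-2a^{3/2}.\]

Adding the three kinds of pairs gives
\[\sum_ie_i+\sum_{i<j}(c_{ij}-1)\ \geq\ \varphi_T+\frac12\#\{\text{pairs not inside }T\}-2a^{3/2}.\]
Extend $\e$ from $T$ to $\{1,\dots,a\}$ by independent uniform random signs. The sum of the first two terms on the right is the expected number of pairs with $\e_i\e_j\neq\sigma_{ij}$. It is therefore at least $\varphi(\sigma)$.
\end{proof}

\begin{thm}\label{bounds}
The form $F_\sigma$ has degree $2a^2+a-1$ and rational coefficients, and it can be computed in time polynomial in $a$. For each of the four ranks,
\[a^3+a+\varphi(\sigma)-2a^{3/2}\ \leq\ \rk(F_\sigma)\ \leq\ a^3+a+\varphi(\sigma).\]
\end{thm}
\begin{proof}
The first statement was shown in Section 3. We have $as=a^3+a$ and $\rk\leq R_{\br}$, so the upper bound is Proposition \ref{upper}. Write $\rk(F_\sigma)=as+b$. Then $b\leq\varphi(\sigma)\leq\binom a2$, and $F_\sigma$ has an $(as+b)$-witness by Lemma \ref{wit}. Lemma \ref{count} and Lemma \ref{key} give $b\geq\varphi(\sigma)-2a^{3/2}$.
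\end{proof}

\section{The reduction from maximum cut.}
Let $\Gamma$ be a simple graph on the vertices $1,\dots,n$, with $m$ edges. Denote by $\mc(\Gamma)$ the largest number of edges between a set of vertices and its complement. Deciding whether $\mc(\Gamma)\geq k$ is NP-complete by \cite{gjs}.

Let $q>144n^4$ be a power of $2$. Let $H$ be the $q\times q$ matrix which is a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $HH^t=q\cdot\mathrm{Id}$, and so
\begin{equation}\label{had}
|\xi^tH\eta|\leq q^{3/2}\qquad\text{for all }\xi,\eta\in\{\pm1\}^q.
\end{equation}
We define a signing $\sigma$ on the $a:=nq$ vertices $(\alpha,i)$, where $1\leq\alpha\leq n$ and $1\leq i\leq q$. For $\alpha\leq\beta$, the sign between two distinct vertices $(\alpha,i)$ and $(\beta,j)$ is
\[\begin{cases}\ 1&\text{if }\alpha=\beta,\\-1&\text{if }\alpha\beta\text{ is an edge of }\Gamma,\\\ H_{ij}&\text{otherwise.}\end{cases}\]
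Put
\[C:=a^3+a+\frac12\binom a2-\frac n2\binom q2+\frac{mq^2}2.\]

\begin{lemma}\label{gap}
For each of the four ranks, $\big|\rk(F_\sigma)-C+q^2\mc(\Gamma)\big|<q^2/4$.
\end{lemma}
\begin{proof}
For $\e\in\{\pm1\}^a$ let $\mathcal E(\e)$ be the sum of $\sigma_{vv'}\e_v\e_{v'}$ over all unordered pairs of vertices $v\neq v'$. Then
\[2\varphi(\sigma)=\binom a2-\max_\e\mathcal E(\e).\]
Let $\mu_\alpha\in[-1,1]$ be the average of $\e_{(\alpha,i)}$ over $i$. By (\ref{had}), $\mathcal E(\e)$ differs by at most $\binom n2q^{3/2}$ from
\[\sum_\alpha\frac{q^2\mu_\alpha^2-q}2\ +\ q^2\sum_{\alpha\beta\text{ an edge}}(-\mu_\alpha\mu_\beta).\]
The first sum is at most $n\binom q2$, with equality when all $\mu_\alpha=\pm1$. The second sum is affine in each $\mu_\alpha$. So its maximum on $[-1,1]^n$ is also attained with all $\mu_\alpha=\pm1$, and this maximum is $2\mc(\Gamma)-m$. It follows that
\[\big|a^3+a+\varphi(\sigma)-C+q^2\mc(\Gamma)\big|\leq n^2q^{3/2}/4.\]
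By Theorem \ref{bounds}, the quantity in the lemma is at most
\[n^2q^{3/2}/4+2(nq)^{3/2}\leq3n^2q^{3/2}<q^2/4.\qedhere\]
\end{proof}

\begin{thm}\label{hard}
For each of the four ranks, deciding whether $\rk(F)\leq r$ for a rational ternary form $F$ and an integer $r$ is NP-hard under polynomial time many-one reductions. For every fixed $0<\gamma<1$ it is NP-hard to compute $\rk(F)$ within an additive error $(\deg F)^{1-\gamma}$. The same holds in any fixed number $N\geq3$ of variables.
\end{thm}
\begin{proof}
Given $\Gamma$ and $k$, let $q$ be the least power of $2$ greater than $144n^4$, and put $r:=\lfloor C-q^2k+q^2/2\rfloor$. Both $F_\sigma$ and $r$ are computed in polynomial time. We apply Lemma \ref{gap}. If $\mc(\Gamma)\geq k$, then $\rk(F_\sigma)<C-q^2k+q^2/4$. If $\mc(\Gamma)\leq k-1$, then $\rk(F_\sigma)>C-q^2k+3q^2/4$. So $\mc(\Gamma)\geq k$ if and only if $\rk(F_\sigma)\leq r$.

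For the second statement we also require $q^{2\gamma}\geq12n^2$, which leaves $q$ polynomial in $n$. The degree of $F_\sigma$ is $d\leq3n^2q^2$, so
\[d^{1-\gamma}\leq3n^2q^{2-2\gamma}\leq q^2/4.\]
If $\tilde r$ is within $d^{1-\gamma}$ of $\rk(F_\sigma)$, then by Lemma \ref{gap} the integer nearest to $(C-\tilde r)/q^2$ is $\mc(\Gamma)$.

Finally, the ranks of $F$ do not change when $F$ is regarded as a form in $N\geq3$ variables. Indeed, a linear projection of $\p^{N-1}$ onto the plane $\p^2$ fixes $F$, takes powers of linear forms to powers of linear forms, and commutes with limits. It can be chosen real, and with center disjoint from any given finite scheme. If that scheme spans $F$, then so does its image, whose length is no larger.
\end{proof}

A \emph{flattening} in degree $d$ is a matrix $M$ whose entries are rational linear forms in the coefficients of a ternary form of degree $d$. Let $\kappa(M)$ be the largest rank of $M(\ev_p)$ for $p\in\bc^2$. Matrix rank is subadditive and lower semicontinuous, so $\rank M(F)\leq\kappa(M)\,\uR(F)$. We say that $M$ \emph{certifies} $\uR(F)>r$ if $\rank M(F)>\kappa(M)\,r$.

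\begin{coro}\label{flat}
Suppose that every valid inequality $\uR(F)>r$ for a rational ternary form $F$ is certified by a flattening whose bit size is bounded by a fixed polynomial in the bit size of $F$. Then $\mathrm{NP}=\mathrm{coNP}$.
\end{coro}
\begin{proof}
If $M$ has $l$ rows, then the minors of $M(\ev_p)$ are polynomials in $p$ of degree at most $ld$. So $\kappa(M)$ is attained on the grid $\{0,\dots,ld\}^2$, and a certificate can be checked in polynomial time. Under the hypothesis, the problem of deciding whether $\uR(F)>r$ thus lies in NP. By Theorem \ref{hard} it is coNP-hard.
\end{proof}

\begin{rem}
The forms $F_\sigma$ have rank of order $d^{3/2}$, and the gap in Theorem \ref{hard} is additive. The argument does not exclude an approximation of the rank within a constant factor in polynomial time.
\end{rem}

\section*{Appendix}
\appendix
\section{Proof of Lemma \ref{interp}.}
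\begin{proof}
Fix $i$. The conditions (\ref{values}) prescribe nonzero rational values of $P_i^+$ and $P_i^-$ at the $a-1$ integers $j\neq i$ in $\{1,\dots,a\}$. Let $B^+$ and $B^-$ be the interpolating polynomials of degree at most $a-2$.

The polynomial $B^+$ is nonzero, so we can choose $s-a+1$ integers in $\{a+1,\dots,a+s\}$ which are not roots of $B^+$. Together with the integers $j\neq i$ above they form a set $\Sigma$ of $s$ integers. Put $\Lambda(t):=\prod_{\tau\in\Sigma}(t-\tau)$. For $\tau\in\Sigma$ the values $\Lambda(\tau-\frac12)$ and $\Lambda(\tau+\frac12)$ have opposite signs, and their absolute values are at least $2^{-s}$.

Let $M$ be the least integer which exceeds $2^s|B^+|$ and $2^s|B^-|$ at all the points $\tau\pm\frac12$. For every $M'\geq M$ the polynomials $B^{\pm}+M'\Lambda$ have degree $s$ and take the prescribed values. They change sign on each of the $s$ disjoint intervals $(\tau-\frac12,\tau+\frac12)$, so each has $s$ distinct real roots.

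Put $P_i^+:=B^++M\Lambda$. It has no root in $\Sigma$, because $B^+$ has none. So each root of $P_i^+$ is a root of $B^-+M'\Lambda$ for only one value of $M'$. Among $M'=M,M+1,\dots,M+s$ there is therefore a value for which $P_i^-:=B^-+M'\Lambda$ is prime to $P_i^+$, and we find it by computing resultants. All the numbers involved have bit size polynomial in $a$, and all the steps take polynomial time.
\end{proof}

\end{document}
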